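\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\St}{\mathcal S_1}

\title{The Manickam--Mikl\'os--Singhi bound for $n\ge18k/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any $n\ge4k$ real numbers with nonnegative sum have at least
$\binom{n-1}{k-1}$ nonnegative $k$-sums. This was conjectured by Manickam,
Mikl\'os and Singhi and has recently been proved. For large $k$, we prove the
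same bound whenever $n\ge18k/5$, together with uniqueness of the extremal
family and a linear stability estimate. We deduce a Hilton--Milner-type theorem
for $n\ge23k/5$, and a conjecture of Milojevi\'c and Sudakov on Bernoulli sums
for $p\le5/18$.
\end{abstract}

\section{Introduction}

Suppose that $x_1\ge\cdots\ge x_n$ are real weights whose total is nonnegative,
and let $1\le k<n$. We ask how few $k$-subsets of $[n]$ can have nonnegative
weight. Put $x(S)=\sum_{i\in S}x_i$, and say that $S$ is negative or nonnegative
according to the sign of $x(S)$. Denote by $\G$ the family of nonnegative
$k$-sets and by $\St$ the star of $k$-sets through $1$. The two families
coincide when $x_1=n-1$ and all other weights equal $-1$. The following
conjecture says that this example is best possible.

\begin{conjecture}[Manickam--Mikl\'os--Singhi, \cite{MM,MS}]\label{conj:mms}
If $n\ge4k$, then $|\G|\ge\binom{n-1}{k-1}$.
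\end{conjecture}

Some lower bound on $n/k$ is needed. For $n>3k$, three weights equal to $-(n-3)$
and $n-3$ weights equal to $3$ give $|\G|=\binom{n-3}{k}$. For large $k$ this
beats the star until $n/k$ reaches $3.1478\ldots$, the real root of
$(z-1)^3=z^2$. Hartke and Stolee~\cite{HS} conjectured that this root is
asymptotically the true threshold.

Conjecture~\ref{conj:mms} was proved for $n\ge33k^2$ by Alon, Huang and
Sudakov~\cite{AHS}, for $n\ge8k^2$ by Chowdhury, Sarkis and
Shahriari~\cite{CSS}, and for $n\ge10^{46}k$ by Pokrovskiy~\cite{Pok}. Complete
proofs were recently given by Fan and Chen~\cite{FC}, by Iarovikova, Kupavskii
and Tian~\cite{IKT}, and by Wen and Lv~\cite{WL}. The last paper also crosses
the line $n=4k$: by \cite[Theorem~1.2]{WL}, the bound holds for large $k$ and
$n\ge(4-\delta)k$, where $\delta>0$ is an unspecified constant.

Our main result lowers the constant to $3.6$.

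\begin{theorem}\label{thm:main}
There is a $k_0$ such that, for all $k\ge k_0$ and $n\ge18k/5$, we have
$|\G|\ge\binom{n-1}{k-1}$, and equality holds only for $\G=\St$.
\end{theorem}

This closes almost half of the gap between $4$ and the conjectured threshold.
We do not reach that threshold, and we have not computed $k_0$. The stability
theorem that Fan and Chen proved for $n\ge4k$ extends to the new range.

\begin{theorem}\label{thm:stability}
There are absolute constants $k_0$ and $C$ such that, for all $k\ge k_0$ and
$n\ge18k/5$,
\[
 |\G\mathbin\triangle\St|\le C\left(|\G|-\binom{n-1}{k-1}\right).
\]
\end{theorem}

For smaller $n$, the proportion of nonnegative $k$-sets is known to be at least
$\frac{k(n-k-1)}{n(n-1)}$ when $n\ge2k$, and at least $\frac{16k}{21n}$ when
$3k\le n\le4k$~\cite{IKT}. We obtain a uniform bound, which is asymptotically
stronger for $2<n/k<3$ and for $64/21<n/k<4$.

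\begin{theorem}\label{thm:quarter}
If $2k\le n\le4k$, then $|\G|\ge\bigl(\frac14-O(n^{-1/8})\bigr)\binom nk$.
\end{theorem}

The constant $1/4$ cannot be raised at either end of the range. At $n=4k$ it is
attained by the star. At $n=2k+1$ it is approached by taking two weights equal
to $-(2k-1)$ and the others equal to $2$.

Section~\ref{sec:applications} contains three applications. The first is a
Hilton--Milner-type theorem, proved for $n>500k^2$ in~\cite{AHS} and for
$n\ge100k$ in~\cite{WL}. For large $k$ we prove it for $n\ge4.6k$, and we show
that it fails for $4k<n<4.147k$. The second concerns perfect fractional
matchings. The third is the conjecture of Milojevi\'c and
Sudakov~\cite{MiloSud} that, for $p\le1/3$, a positively weighted sum of
independent Bernoulli$(p)$ variables reaches its mean with probability at least
$p$. This was known for $p\le1/4+\eta$ with an unspecified $\eta>0$~\cite{WL},
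and we prove it for $p\le5/18$.

\subsection*{Proof strategy}

Let $b$ be the number of negative sets in the star and $c$ the number of
nonnegative sets outside it. We must show that $c\ge(1+\delta)b$ for a fixed
$\delta>0$. Unless $b$ is a very small part of the star, a coupling lets us
replace the random $k$-set by a set that contains each index independently with
probability $p=k/n$. Most of the work is done in this model.

The earlier proofs count pairs formed by a negative member of the star and a
nonnegative set disjoint from it. Our main new step is to count \emph{triples}
of disjoint sets. The third set has a good chance of being nonnegative as soon
as the first is very negative and the second is merely negative. This finds
nonnegative sets that the count of pairs misses.

The count of triples needs two inputs. The first is an upper bound on the
probability that two disjoint sets are both very negative. The second is a lower
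bound for the same problem at the larger densities $p/(1-p)$ and $p/(1-2p)$. We
obtain the latter from a recursion that improves a bound at one density using a
bound at another.

Both inputs rest on three inequalities adapted from recent work: the
coordinate-deletion argument of Ling~\cite{Ling}, first applied to this problem
in~\cite{WL}; the positive-part inequality of~\cite{IKT}; and an exchange
inequality of the kind used in~\cite{FC,IKT,WL}. We prove the versions we need.
The numerical steps can be checked by hand, and all decimals below are exact
rational numbers.

\section{Counting disjoint pairs and triples}\label{sec:count}

A \emph{Bernoulli sum} with parameter $p$ is a random variable
\[
 Y=\sum_{i=1}^m a_i(B_i-p),\qquad a_1\ge\cdots\ge a_m,
\]
where the $a_i$ are real and the $B_i$ are independent Bernoulli$(p)$ variables.
Let $\Phi(p)$ be the infimum of $\Pr(Y\ge0)$ over all such sums. Replacing
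$(a_i,B_i)$ by $(-a_i,1-B_i)$ shows that $\Phi(p)=\Phi(1-p)$. For
$0\le z\le1/2$ put $z^\dagger=(1-2z)/(1-z)$. This is a decreasing function of
$z$, and
\begin{equation}\label{eq:dagger}
 \Phi\Bigl(\frac{z}{1-z}\Bigr)=\Phi(z^\dagger).
\end{equation}

From now on $0<p\le1/2$, $q=1-p$ and $r=p/q$. Put
\[
 \mu=\Pr(Y\ge0),\qquad \beta=\Pr(Y<0\mid B_1=1),\qquad
 \gamma=\Pr(Y\ge0\mid B_1=0),
\]
so that
\begin{equation}\label{eq:mu}
 \mu=p(1-\beta)+q\gamma.
\end{equation}
We say that $Y$ is \emph{normalized} if $a_1=1$. In that case let
$Z=\sum_{i\ge2}a_i(B_i-p)$. Then $\beta=\Pr(Z<-q)$ and $\gamma=\Pr(Z\ge p)$.
With $z_\pm=\max\{\pm z,0\}$, put
\[
 \sigma^2=\E Z^2,\qquad U=\E(Z-p)_+,\qquad
 V=\E(Z+q)_-,\qquad V_2=\E\bigl[(Z+q)_-^2\bigr].
\]
On $\{Z<-q\}$ we have $(Z-p)_-=(Z+q)_-+1$. Since $\E Z=0$, it follows that
\begin{equation}\label{eq:U}
 U=\E(Z-p)_--p\ge V+\beta-p.
\end{equation}

Let $S_1,S_2$ be disjoint random subsets of $\{2,\ldots,m\}$, obtained by
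placing each index independently in $S_1$ with probability $p$ and in $S_2$ with
probability $p$. If $p\le1/3$, add a third disjoint set $S_3$ in the same way.
The variables $Z_h=\sum_{i\ge2}a_i(\one_{i\in S_h}-p)$ are exchangeable, and
each has the law of $Z$. When $\beta>0$, put
\[
 \alpha=\Pr(Z_2<-q\mid Z_1<-q).
\]
The first assertion below is the disjoint-pair argument of~\cite{MM}. The second
is the count of triples.

\begin{lemma}\label{lem:triples}
Let $Y$ be normalized with $\beta>0$. Then $\gamma\ge\Phi(r)\beta$. If
$p\le1/3$, $0\le\rho\le\Phi(r)$ and $0\le\varphi\le\Phi(r^\dagger)$, then
\begin{equation}\label{eq:triples}
 \gamma\ge\bigl[(1-\varphi)\rho+\varphi(1-\alpha)\bigr]\beta.
\end{equation}
\end{lemma}

\begin{proof}
Given $S_1$, each remaining index lies in $S_2$ independently with probability
$r$. So $Z_2$ is conditionally a Bernoulli sum with parameter $r$, plus its
conditional mean $-rZ_1$. If $Z_1<-q$, this mean exceeds $rq=p$. Therefore
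\[
 \gamma\ge\pi:=\Pr(Z_1<-q,\ Z_2\ge p)\ge\Phi(r)\beta .
\]

Now let $p\le1/3$ and $s=p/(1-2p)=r/(1-r)$. Given $S_1$ and $S_2$, the variable
$Z_3$ is a Bernoulli sum with parameter $s$, plus $-s(Z_1+Z_2)$. If $Z_1<p$ and
$Z_2<-q$, this constant exceeds $s(q-p)=p$. In that case $Z_3\ge p$ with
conditional probability at least $\Phi(s)=\Phi(r^\dagger)\ge\varphi$.

The events
\[
 \{Z_1<-q,\ Z_3\ge p\}\qquad\text{and}\qquad
 \{-q\le Z_1<p,\ Z_2<-q,\ Z_3\ge p\}
\]
are disjoint and both imply $Z_3\ge p$. By exchangeability, the first has
probability $\pi$, and $\Pr(-q\le Z_1<p,\ Z_2<-q)=\beta-\alpha\beta-\pi$. Hence
$\gamma\ge\pi+\varphi(\beta-\alpha\beta-\pi)$, and \eqref{eq:triples} follows
from $\pi\ge\rho\beta$.
\end{proof}

To estimate $\alpha$, define the operator $T$ by
$(Tg)(S_1)=\E[g(S_2)\mid S_1]$. The products $\prod_{i\in I}(B_i-p)$ form an
orthogonal basis for the inner product $\langle g,h\rangle=\E[gh]$, and $T$
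multiplies each of them by $(-r)^{|I|}$. Write $w_j(g)$ for the squared norm of
the projection of $g$ onto the span of the products with $|I|=j$.

\begin{lemma}\label{lem:spectral}
If $Y$ is normalized and $\beta>0$, then
\[
 \alpha\le\beta+r^2(1-\beta)-\frac rq\cdot\frac{(V+q\beta)^2}{\beta\sigma^2}.
\]
\end{lemma}

\begin{proof}
Let $H=\one_{Z<-q}$ and $w_j=w_j(H)$. Then $w_0=\beta^2$, $\sum_jw_j=\beta$, and
\[
 \alpha\beta=\langle H,TH\rangle=\sum_j(-r)^jw_j
 \le\beta^2-rw_1+r^2(\beta-\beta^2-w_1).
\]
Since $Z$ lies in the first level,
$w_1\ge\langle H,Z\rangle^2/\sigma^2=(V+q\beta)^2/\sigma^2$. Finally,
$r+r^2=r/q$.
\end{proof}

\section{Moment inequalities for Bernoulli sums}\label{sec:moments}

Call $Y$ \emph{tame} if it is normalized and $a_m\ge-q/p$. In a tame sum, every
term $a_i(B_i-p)$ is at most $q$.

\subsection*{A first-moment bound}

We first show that a sum with small $\mu$ must have a large positive weight. The
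proof uses Ling's rule for choosing a coordinate to delete~\cite{Ling}.

\begin{lemma}\label{lem:first}
Suppose that $\max\{p,1/3\}\le y\le1/2$ and $\mu<2y(1-y)^2$. Then $a_1>0$.
After rescaling so that $a_1=1$, we have
\begin{equation}\label{eq:first}
 V+q\beta\le\E Y_+<q\mu/y .
\end{equation}
If also $\mu/y\le\max\{q,\ \beta+q-p\}$, then $Y$ is tame.
\end{lemma}

\begin{proof}
Discard the zero weights and put $\xi_i=a_i(B_i-p)$. At least one term remains,
because $\mu<1$. We fix the terms one at a time, each at its larger value. Let
$W$ be the current sum, initially $Y$, and put $\nu=\Pr(W\ge0)$ and
$R=\E[W\mid W\ge0]$. The initial value of $R$ is $R_0=\E Y_+/\mu>0$.

Conditionally on $W\ge0$, the covariances of $W$ with the unfixed terms add up
to the variance of $W$. So one of them, say the covariance with $\xi_i$, is
nonnegative. Replace $\xi_i$ by its larger value $u$, and call the new
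quantities $W',\nu',R'$. As $\xi_i$ takes only two values, the choice of $i$
gives $R'\ge R$. Put $\varepsilon=1-\nu/\nu'\ge0$.

The variable $W'$ is independent of $\xi_i$, and
$W_+\ge W'_+-(u-\xi_i)\one_{W'\ge0}$. Taking expectations gives
$\nu R\ge\nu'(R'-u)$. Hence
\begin{equation}\label{eq:step}
 \varepsilon R_0\le\varepsilon R\le u-(R'-R)\le u .
\end{equation}
At the end of the process $W$ is the sum of all the values $u$. The final $R$
equals this sum, and the final $\nu$ equals $1$. Summing \eqref{eq:step} over
all steps therefore gives $\sum\varepsilon\le1$, while
$\mu=\prod(1-\varepsilon)$.

If $a_i<0$, then $\nu\ge q\nu'$, so $\varepsilon\le p\le y$. If $a_i>0$, then
$\varepsilon\le qa_1/R_0$ by \eqref{eq:step}. Suppose that $qa_1\le yR_0$. Then
every $\varepsilon$ is at most $y$, so the sequence of the $\varepsilon$'s is
weakly majorized by $(y,y,1-2y,0,\ldots)$. Since $-\log(1-\varepsilon)$ is
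increasing and convex, we get $\mu\ge(1-y)^2\cdot2y$, a contradiction. Thus
$qa_1>yR_0$. This proves $a_1>0$ and the upper bound in \eqref{eq:first}. The
lower bound follows from
\[
 \E Y_+=\E Y_-\ge\E[-Y\one_{Z<-q}]=V+q\beta .
\]

Finally, suppose that $a_m=-z<0$. Then $\E Y_+\ge\E[Y(1-B_m)]=pqz$ and
$V\ge\E[(-Z-q)B_m]=pq(z-1)$. By \eqref{eq:first}, $pz$ is less than both
$\mu/y$ and $p+\mu/y-\beta$. The last hypothesis therefore gives $pz\le q$.
\end{proof}

\subsection*{The second moment}

The next lemma is the Bernoulli form of \cite[Corollary~8]{IKT}, and we follow
the proof given there.

\begin{lemma}\label{lem:positive}
Let $X$ be a Bernoulli sum with parameter $p\le1/2$, let $t\in\mathbb R$, and
put $W=(X-t)_+$. Then
\[
 pq\,\E W^2\le(\E W)^2+pt\,\E W .
\]
In particular, $\Phi(z)\ge z(1-z)$ for all $z\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\E_i$ denote averaging over $B_i$, and put $Lg=\sum_i(g-\E_ig)$. This
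operator multiplies the $j$th level by $j$. The expression $pj+q^2(1-(-r)^j)$
equals $1$ for $j=1,2$ and is at least $1$ for $j\ge3$. Therefore
\[
 \E W^2-(\E W)^2\le p\langle W,LW\rangle
 +q^2\bigl(\E W^2-\langle W,TW\rangle\bigr).
\]
We have $\langle W,TW\rangle\ge0$. Wherever $W>0$ we also have
$W-\E_iW\le X-\E_iX$, so $\langle W,LW\rangle\le\E[WX]=\E W^2+t\,\E W$. The
first assertion follows because $1-p-q^2=pq$.

If $X\not\equiv0$, the case $t=0$ and Cauchy--Schwarz give $\Pr(X>0)\ge pq$.
Together with $\Phi(z)=\Phi(1-z)$, this proves the second assertion.
\end{proof}

We use an exchange inequality at the two thresholds $p$ and $-q$.

\begin{lemma}\label{lem:exchange}
Let $Y$ be tame with $\beta>0$. Then $\gamma>0$,
\begin{equation}\label{eq:exchange}
 \E[Z^2-Z\mid Z\ge p]\le\sigma^2\le q^2+\frac{2qV+V_2}{\beta},
 \qquad\text{and}\qquad V_2\le V+\frac{V^2}{pq}.
\end{equation}
Moreover, with $\theta=V/(V+q\beta)$ and
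$\Lambda=q+\theta+(\beta/p-1-q)\theta^2$, we have $\Lambda>0$ and
\begin{equation}\label{eq:alpha}
 \alpha\le\beta+r^2(1-\beta)-\frac{r\beta}{\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:triples} and~\ref{lem:positive} give $\gamma>0$. The bound on
$V_2$ is Lemma~\ref{lem:positive} with $X=-Z$ and $t=q$.

Fix $t$ and put $F=\one_{Z\ge t}$. Let $\xi$ be a nonzero term of $Z$, with
values $u>0>-\ell$. Then $u\le q$ and $\E\xi^2=u\ell$. We claim that,
conditionally on all the other terms,
\[
 \E[\xi(Z-t-q)F]\le u\ell\,\E F .
\]
If $F$ does not depend on $\xi$, the two sides are equal. Otherwise $F=1$
exactly when $\xi=u$. In that event $Z-t<u+\ell$, so $Z-t-q<\ell$, and the claim
follows. Summing over all terms gives
\[
 \E[Z(Z-t-q)\one_{Z\ge t}]\le\sigma^2\Pr(Z\ge t).
\]
The case $t=p$ is the lower bound on $\sigma^2$. The case $t=-q$ is equivalent
to $\beta\sigma^2\le\E[Z^2\one_{Z<-q}]=q^2\beta+2qV+V_2$, which is the upper
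bound.

Substituting $V=\theta(V+q\beta)$ and $q\beta=(1-\theta)(V+q\beta)$, we obtain
\[
 q\beta^2\sigma^2\le q^3\beta^2+q(1+2q)\beta V+\frac{\beta V^2}{p}
 =(V+q\beta)^2\Lambda .
\]
Now \eqref{eq:alpha} follows from Lemma~\ref{lem:spectral}.
\end{proof}

\subsection*{Lower bounds at larger densities}

\begin{proposition}\label{prop:quarter}
If $5/18\le p\le1/2$, then $\Phi(p)\ge1/4$.
\end{proposition}

\begin{proof}
Suppose that $\mu<1/4$. By Lemma~\ref{lem:first} with $y=1/2$, we may assume
that $Y$ is tame and $\beta<1/2$. Also $\beta>0$, since $\mu<p$. It suffices to
prove that $\gamma\ge(1-r)\beta/2$, for then \eqref{eq:mu} gives the
contradiction
\[
 \mu\ge p-\frac{4p-1}{2}\,\beta>\frac14 .
\]

If $p\ge1/3$, then $r\ge1/2$, and Lemmas~\ref{lem:triples}
and~\ref{lem:positive} give $\gamma\ge r(1-r)\beta\ge(1-r)\beta/2$. This proves
the proposition on $[1/3,1/2]$.

Now let $p<1/3$, so that $5/13\le r<1/2$. We have just shown that
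$\Phi(r)\ge1/4$. Since $r\ge(1-r)^2$, Lemma~\ref{lem:positive} gives
\[
 \Phi(r^\dagger)\ge\frac{r(1-2r)}{(1-r)^2}\ge1-2r .
\]
As $\beta/p\le2$, we have $\Lambda\le2$. So \eqref{eq:alpha} gives
$\alpha\le\beta+r^2(1-\beta)-r\beta/2$. The right side increases with $\beta$
and is at most $1/2$ at $\beta=1/2$. Applying \eqref{eq:triples} with
$\rho=1/4$ and $\varphi=1-2r$, we get
$\gamma\ge(1+\varphi)\beta/4=(1-r)\beta/2$.
\end{proof}

The next proposition is the recursion described in the introduction. It is
stated for the four pairs $(p_1,\varphi_1)$ in Table~\ref{tab:rows}. The
remaining columns are used in the proof.

\begin{table}[ht]
\centering
\begin{tabular}{ccccl}
\toprule
$p_1$ & $\varphi_1$ & $y$ & $t_1$ & \quad$Q(V)$\\
\midrule
$5/13$ & $0.276$ & $0.42$ & $0.2816$ & $2.6V^2-0.21V+0.022$\\
$2/5$ & $0.25$ & $0.42$ & $0.28$ & $3.4V^2-0.25V+0.013$\\
$0.419$ & $0.2$ & $0.44$ & $0.2737$ & $5.5V^2-0.24V+0.005$\\
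$3/7$ & $0.17$ & $0.44$ & $0.2695$ & $7.3V^2-0.21V+0.002$\\
\bottomrule
\end{tabular}
\caption{Parameters for Proposition~\ref{prop:recursion}.}\label{tab:rows}
\end{table}

\begin{proposition}\label{prop:recursion}
Let $(p_1,\varphi_1)$ be a pair from Table~\ref{tab:rows}. If $1/3\le p\le p_1$
and $0\le\varphi\le\min\{\varphi_1,\Phi(p^\dagger)\}$, then
\[
 \Phi(p)\ge0.52p+0.48q\varphi .
\]
\end{proposition}

\begin{proof}
Suppose that $\mu<t:=0.52p+0.48q\varphi$. The number $t$ increases with $p$ and
with $\varphi$, and in each row of the table
\[
 t\le t_1\le2y(1-y)^2,\qquad p_1\le y,\qquad
 t_1/y\le\min\{0.671,\ 1.48-2p_1\}.
\]
By Lemma~\ref{lem:first} we may normalize $Y$. Lemma~\ref{lem:triples} and
\eqref{eq:dagger} give $\gamma\ge\varphi\beta$, so
$p-(p-q\varphi)\beta\le\mu<t$. As $p>q\varphi$, this means that $\beta>0.48$.
Consequently $\mu/y\le\beta+q-p$. By Lemma~\ref{lem:first}, $Y$ is tame and
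$V\le0.191q$.

Put $\Delta=\beta-0.48$, $e=0.48-p$ and $\gamma_0=0.48\varphi_1$. Then
\eqref{eq:mu} gives $\gamma\le\gamma_0+r\Delta$, and \eqref{eq:U} gives
$U\ge V+e+\Delta$. On $[1/3,3/7]$ we have $re\le0.074$, so
$r(V+e)\le0.191p+0.074<2\gamma_0$. It follows that
\begin{equation}\label{eq:Ugamma}
 \frac{U^2}{\gamma}\ge\frac{(V+e+\Delta)^2}{\gamma_0+r\Delta}
 \ge\frac{(V+e)^2}{\gamma_0}.
\end{equation}

We now compare two bounds on $\sigma^2$. Restricting $\E(Z-p)^2$ to the events
$\{Z\ge p\}$ and $\{Z<-q\}$, and using Cauchy--Schwarz on the first, gives
\[
 \sigma^2+p^2\ge\frac{U^2}{\gamma}+V_2+2V+\beta .
\]
Combining this with \eqref{eq:exchange} and \eqref{eq:Ugamma}, we obtain
\[
 \frac{(V+e)^2}{\gamma_0}+2V+\beta-p^2-q^2
 \le\frac{1-\beta}{\beta}\Bigl(V+\frac{V^2}{pq}\Bigr)+\frac{2qV}{\beta}.
\]
This remains true when $\beta$ is replaced by $0.48$. Using $pq\ge2/9$,
$q=0.52+e$ and $p^2+q^2=\frac12+2(e+0.02)^2$, we arrive at
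\[
 \frac{(V+e)^2}{\gamma_0}\le\frac{39}{8}V^2
 +\Bigl(\frac54+\frac{25e}{6}\Bigr)V+2(e+0.02)^2+0.02 .
\]
Lemma~\ref{lem:quadratic} shows that this is impossible.
\end{proof}

\begin{corollary}\label{cor:values}
The following bounds hold.
\begin{enumerate}
\item[(i)] $\Phi(p)\ge0.12+0.4p$ for $1/3\le p\le2/5$.
\item[(ii)] $\Phi(p)\ge0.265$ for $2/5\le p\le3/7$.
\item[(iii)] $\Phi(p)\ge0.276$ for $3/8\le p\le5/13$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $p^\dagger\in[1/3,1/2]$. By Proposition~\ref{prop:quarter}, the
second row of the table applies with $\varphi=1/4$.

In (ii) we use $\Phi(p^\dagger)\ge p^\dagger(1-p^\dagger)$. For $p\le0.419$ this
is at least $0.2$, and the third row gives $\Phi(p)\ge0.2656$. For
$0.419\le p\le3/7$ it is at least $3/16>0.17$, and the fourth row gives
$\Phi(p)\ge0.2652$.

In (iii) we have $p^\dagger\in[3/8,2/5]$, so $\Phi(p^\dagger)\ge0.27$ by (i).
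The first row gives $\Phi(p)\ge0.52p+0.1296q\ge0.276$.
\end{proof}

\subsection*{The range $1/4\le p\le5/18$}

We can now supply both inputs to the count of triples.

\begin{proposition}\label{prop:key}
If $1/4\le p\le5/18$, then every Bernoulli sum with parameter $p$ satisfies
$\gamma\ge(r+10^{-4})\beta$. In particular, $\Phi(p)\ge p$.
\end{proposition}

\begin{proof}
The second assertion follows from the first and \eqref{eq:mu}. Suppose that
$\gamma<(r+10^{-4})\beta$. Since $1/3\le r\le5/13$, we have $\beta>0$,
$\gamma\le0.385\beta$ and $\mu<0.278$. By Lemma~\ref{lem:first} with $y=0.42$,
we may assume that $Y$ is tame and $V\le q(0.662-\beta)$.

We first sharpen this bound on $V$. Put $\bar z=\E[Z\mid Z\ge p]$. By Jensen's
inequality and \eqref{eq:exchange},
\begin{equation}\label{eq:zbar}
 \beta^2\Bigl(\bar z-\frac12\Bigr)^2
 \le\Bigl(q^2+\frac14\Bigr)\beta^2+(1+2q)\beta V+\frac{\beta V^2}{pq}.
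\end{equation}
We claim that the right side is at most $\bigl((q+0.16)\beta+1.5V\bigr)^2$.
Since $q\ge13/18$, we have $(q+0.16)^2\ge q^2+1/4$ and $3(q+0.16)\ge1.2+2q$. So
it suffices to check that
\[
 \Bigl(\frac{\beta}{pq}-2.25\Bigr)V\le0.2\beta .
\]
This is trivial if $\beta\le2.25pq$. Otherwise $0.2\beta>0.08$, while the left
side is at most $(4\beta-1.625)(0.662-\beta)<0.07$. This proves the claim.

Thus $\beta\bar z\le(q+0.66)\beta+1.5V$. By \eqref{eq:U},
\[
 V+\beta-p\le U=\gamma(\bar z-p)\le0.385\bigl((1.66-2p)\beta+1.5V\bigr).
\]
Equivalently, $0.4225V+0.3609\beta\le p(1-0.77\beta)$. As $p\le5/18$, we
conclude that
\[
 V\le0.658-1.36\beta .
\]
Lemma~\ref{lem:alpha} and \eqref{eq:alpha} now give $\alpha\le0.341$.

It remains to apply \eqref{eq:triples}. Choose $\varphi$ according to the
following table.
\[
\begin{array}{cccc}
\toprule
\text{range of }r&\text{range of }r^\dagger&\varphi&
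\text{lower bound on }\kappa(r)-r\\
\midrule
{[1/3,\ 4/11]}&[3/7,\ 1/2]&0.25&0.0002\\
{[4/11,\ 3/8]}&[2/5,\ 3/7]&0.265&0.0013\\
{[3/8,\ 8/21]}&[5/13,\ 2/5]&0.273&0.0019\\
{[8/21,\ 5/13]}&[3/8,\ 5/13]&0.276&0.0010\\
\bottomrule
\end{array}
\]
In each case $\varphi\le\Phi(r^\dagger)$, by Proposition~\ref{prop:quarter} and
Corollary~\ref{cor:values}(ii), (i) and (iii), respectively.
Proposition~\ref{prop:recursion}, applied at density $r$ with the first row of
Table~\ref{tab:rows}, gives $\Phi(r)\ge0.52r+0.48(1-r)\varphi$. Hence
\eqref{eq:triples} yields
\[
 \frac\gamma\beta\ge\kappa(r):=
 (1-\varphi)\bigl(0.52r+0.48(1-r)\varphi\bigr)+0.659\varphi .
\]
For fixed $\varphi$, the function $\kappa(r)-r$ is decreasing. Evaluating it at
the right endpoint of each range gives the last column. Thus
$\gamma/\beta\ge r+0.0002$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:stability}
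and~\ref{thm:quarter}}\label{sec:proofs}

We return to $k$-sets by H\'ajek's coupling~\cite{Hajek}, which was also used
in~\cite{WL}. A suitable shift of the weights makes the coupling preserve the
sign of the sum, even when the weights have very different scales. We need the
following concentration inequality.

\begin{theorem}[Esseen, \cite{Esseen}]\label{thm:esseen}
There is an absolute constant $A$ with the following property. Let
$X_1,\ldots,X_n$ be independent, let $X_i'$ be an independent copy of $X_i$, and
let $\lambda>0$. Then
\[
 \sup_t\Pr\Bigl(t\le\sum_iX_i\le t+\lambda\Bigr)
 \le A\lambda\Bigl(\sum_i\E\min\{(X_i-X_i')^2,\lambda^2\}\Bigr)^{-1/2}.
\]
\end{theorem}

\begin{lemma}\label{lem:coupling}
Let $x_1\ge\cdots\ge x_n$ have total zero, and let $p=k/n\in[1/4,1/2]$. There
are a Bernoulli sum $Y=\sum_{i=1}^na_i(B_i-p)$ with $a_1\ge\cdots\ge a_n$ and a
coupling with a uniform $k$-set $S$ such that, with probability
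$1-O(n^{-1/8})$,
\[
 B_1=\one_{1\in S}\qquad\text{and}\qquad\one_{Y\ge0}=\one_{x(S)\ge0}.
\]
The implied constant is absolute.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Put $\ell=\lceil n^{1/4}\rceil$ and
$I=\{\ell+1,\ldots,n-\ell\}$. Let $a_i=x_i-\bar x$, where $\bar x$ is the mean
of the weights indexed by $I$. Then $\sum_{i\in I}a_i=0$, and every $k$-set
satisfies $x(S)=\sum_ia_i(\one_{i\in S}-p)$. Put $\tau^2=\sum_{i\in I}a_i^2$.

Order $[n]$ uniformly at random, and let $N$ be an independent
binomial$(n,p)$ variable. Let $S$ consist of the first $k$ indices, and let
$B_i=1$ for the first $N$ indices and $B_i=0$ for the others. Given $N$, the set
$D$ on which these two choices differ is uniform among the sets of size $|N-k|$.
Since $\E|N-k|\le\sqrt n$, we have $\Pr(D\not\subseteq I)=O(n^{-1/4})$.

When $D\subseteq I$, we have $B_1=\one_{1\in S}$ and $|Y-x(S)|=|X|$, where
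$X=\sum_{i\in D\cap I}a_i$. This finishes the proof if $\tau=0$. Otherwise put
$\lambda=n^{-1/8}\tau$. As the weights in $I$ sum to zero,
$\E X^2\le\tau^2\,\E|N-k|/n\le\tau^2/\sqrt n$. So
$\Pr(|X|>\lambda)\le n^{-1/4}$.

It remains to bound $\Pr(|Y|\le\lambda)$. If $|a_i|\le\lambda$ for all $i\in I$,
then $\sum_i\min\{a_i^2,\lambda^2\}\ge\tau^2$. If not, then either the first
$\ell$ or the last $\ell$ weights all exceed $\lambda$ in absolute value, and
this sum is at least $\ell\lambda^2\ge\tau^2$. In both cases
Theorem~\ref{thm:esseen} gives
$\Pr(|Y|\le\lambda)=O(\lambda/\tau)=O(n^{-1/8})$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:quarter}]
Subtracting the mean from all weights cannot enlarge $\G$, so we may assume that
the total is zero. Propositions~\ref{prop:quarter} and~\ref{prop:key} give
$\Phi(p)\ge1/4$ on $[1/4,1/2]$. Now apply Lemma~\ref{lem:coupling}.
\end{proof}

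For $n\ge4k$ we use the following result.

\begin{theorem}[Fan and Chen, {\cite[Theorem~1.2]{FC}}]\label{thm:FC}
There is an absolute constant $C>0$ such that
$|\G\mathbin\triangle\St|\le C\bigl(|\G|-\binom{n-1}{k-1}\bigr)$ whenever
$n\ge4k$.
\end{theorem}

\begin{proof}[\bfseries Proof of Theorems~\ref{thm:main}
and~\ref{thm:stability}]
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:stability}. By
Theorem~\ref{thm:FC} we may assume that $18k/5\le n<4k$, so that
$p=k/n\in(1/4,5/18]$. Put $b=|\St\setminus\G|$ and $c=|\G\setminus\St|$. Then
$|\G\mathbin\triangle\St|=c+b$ and $|\G|-|\St|=c-b$. It is enough to prove that
$c\ge(1+10^{-4})b$ for large $k$.

Subtracting the mean from all weights cannot decrease $b$ or increase $c$. So we
may assume that the total is zero, and also that $b>0$. Put
$\beta'=b/\binom{n-1}{k-1}$ and $\gamma'=c/\binom{n-1}{k}$. Then
$c/b=\gamma'/(r\beta')$ with $r=k/(n-k)\le5/13$. It suffices to show that
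\begin{equation}\label{eq:goal}
 \gamma'\ge(r+5\cdot10^{-5})\beta' .
\end{equation}

Suppose first that $\beta'\ge0.01$. The sum $Y$ in Lemma~\ref{lem:coupling} has
$\beta=\beta'+O(n^{-1/8})$ and $\gamma=\gamma'+O(n^{-1/8})$. For large $k$,
\eqref{eq:goal} follows from Proposition~\ref{prop:key}.

Now suppose that $\beta'<0.01$ and that \eqref{eq:goal} fails, so that
$\gamma'\le0.385\beta'$. Here we use a simplified form of the spectral count of
pairs in~\cite{FC,IKT,WL}. For a $k$-set $S\subseteq[n]\setminus\{1\}$, let
$g(S)=\one_{S\in\G}$, and let $f(S)$ be the proportion of $i\in S$ for which
$A=(S\setminus\{i\})\cup\{1\}$ is negative. For uniform $S$ we have
$\E g=\E g^2=\gamma'$ and $\E f^2\le\E f=\beta'$.

Choose a uniform ordered pair $(S,S')$ of disjoint $k$-subsets of
$[n]\setminus\{1\}$, and a uniform $i\in S$. Given $A$, the set $S'$ is uniform
among the $k$-subsets of $[n]\setminus A$. If $A$ is negative, these $n-k$
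weights have positive total. So Theorem~\ref{thm:quarter} gives
\[
 \E[f(S)g(S')]\ge\bigl(\tfrac14-o(1)\bigr)\beta' .
\]
On the other hand, the nontrivial eigenvalues of the normalized Kneser graph on
the $k$-subsets of an $(n-1)$-set have absolute value at most
$k/(n-k-1)$~\cite{Lovasz}. Hence
\[
 \frac{\E[f(S)g(S')]}{\beta'}
 \le\gamma'+\frac{k}{n-k-1}\sqrt{\frac{\gamma'}{\beta'}}
 \le0.00385+\Bigl(\frac5{13}+o(1)\Bigr)\sqrt{0.385}<0.243+o(1).
\]
For large $k$ the two estimates contradict each other.
\end{proof}

\section{Applications}\label{sec:applications}

Throughout this section, $C\ge1$ is a constant for which
Theorem~\ref{thm:stability} holds.

\begin{corollary}[A Hilton--Milner-type bound]\label{cor:HM}
Let $k$ be sufficiently large and let $n\ge23k/5$. If $\St\not\subseteq\G$, then
\[
 |\G|\ge\binom{n-1}{k-1}+\binom{n-k-1}{k-1}-1 .
\]
\end{corollary}

\begin{proof}
The hypothesis implies that every index lies in a negative $k$-set. Under this
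condition, \cite[Theorem~1.6]{WL} gives the stated bound for $k\ge4$ and
$n\ge100k$. So assume that $n\le100k$, and put $N=n-k\ge18k/5$ and
$g=\binom{N-1}{k-1}$. With $b\ge1$ and $c$ as above, we must show that
$c\ge g+b-1$.

For a negative $A\in\St$, let $\G_A$ be the family of nonnegative $k$-sets
disjoint from $A$. Then $\G_A\subseteq\G\setminus\St$, and $|\G_A|\ge g$ by
Theorem~\ref{thm:main}. This settles the case $b=1$.
Theorem~\ref{thm:stability} gives $c-b\ge b/C$, which settles the case
$b\ge Cg$.

Put $\varepsilon=1/(400C)$, and suppose that $2\le b\le\varepsilon g$. It
suffices to show that $c\ge(1+\varepsilon)g$. Take distinct negative sets
$A,A'\in\St$ and an index $i\in A\setminus A'$. We may assume that
$|\G_{A'}|<(1+\varepsilon)g$. By Theorem~\ref{thm:stability}, $\G_{A'}$ then
misses at most $g/400$ members of some star on $[n]\setminus A'$. At least
$g(k-1)/(N-1)\ge g/200$ members of that star contain $i$. So at least
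$\varepsilon g$ members of $\G_{A'}$ contain $i$, and none of them lies in
$\G_A$. Thus $c\ge(1+\varepsilon)g$.

Finally, suppose that $\varepsilon g<b<Cg$, and put $d=\lceil\log^2n\rceil$. For
each $A$, at most $n^{2d}$ of the $k$-sets $A'$ satisfy $|A'\setminus A|<d$.
Since $b>\varepsilon2^{k-1}$, we can greedily choose $\lceil C\rceil+2$ negative
members of $\St$ such that any two satisfy $|A'\setminus A|\ge d$. For two such
sets,
\[
 |\G_A\cap\G_{A'}|\le\binom{N-d}{k}
 \le\Bigl(1-\frac kN\Bigr)^d\binom Nk=o(g).
\]
Hence $c\ge(C+2-o(1))g>g+b$.
\end{proof}

The constant $23/5$ cannot be replaced by one below $4.147$. For $n>4k$, take
the example with three negative weights on $n-k$ points, and raise all its
weights slightly so that the total is a small $\eta>0$. Append $k-1$ weights
equal to $-M$ and one weight equal to $(k-1)M-\eta$. For large $M$, exactly one
member of the star is negative, and $|\G|=\binom{n-1}{k-1}+\binom{n-k-3}{k}-1$.
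This is below the bound of Corollary~\ref{cor:HM} when $n<4.147k$ and $k$ is
large.

\begin{corollary}[Fractional matchings]
Let $k\ge k_0$ and $n\ge18k/5$. A $k$-uniform hypergraph on $n$ vertices without
a perfect fractional matching has at most $\binom{n-1}{k}$ edges.
\end{corollary}

\begin{proof}
By linear programming duality, there are vertex weights of total zero for which
every edge is negative; this observation is due to Ruci\'nski
(see~\cite{AHS}). Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}[Weighted Bernoulli sums]
Let $X=\sum_{i=1}^ma_iB_i$, where the $a_i$ are real and the $B_i$ are
independent Bernoulli$(p)$ variables. Then $\Pr(X\ge\E X)\ge p$ for
$0<p\le5/18$, and $\Pr(X\ge\E X)\ge1/4$ for $1/4\le p\le3/4$.
\end{corollary}

\begin{proof}
For $p\le1/4$ the first bound is contained in \cite[Corollary~5.2]{FC}. The
remaining cases follow from Propositions~\ref{prop:quarter} and~\ref{prop:key}
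and the symmetry $\Phi(p)=\Phi(1-p)$.
\end{proof}

\appendix
\section{Auxiliary estimates}

\begin{lemma}\label{lem:quadratic}
Let $(p_1,\varphi_1)$ be a pair from Table~\ref{tab:rows}, and put
$\gamma_0=0.48\varphi_1$. For all $V\ge0$ and $e\ge0.48-p_1$,
\[
 \frac{(V+e)^2}{\gamma_0}-\frac{39}{8}V^2
 -\Bigl(\frac54+\frac{25e}{6}\Bigr)V-2(e+0.02)^2-0.02>0 .
\]
\end{lemma}

\begin{proof}
Since $2/\gamma_0\ge15$ and $e\ge0.05$, the derivative of the left side with
respect to $e$ is at least $15(V+e)-25V/6-4e-0.08>0$. So we may take
$e=0.48-p_1$. The coefficients of $V^2$, $V$ and $1$ are then
\[
 \frac1{\gamma_0}-\frac{39}8,\qquad
 \frac{2e}{\gamma_0}-\frac54-\frac{25e}6,\qquad
 \frac{e^2}{\gamma_0}-2(e+0.02)^2-0.02 .
\]
In each row they are at least the corresponding coefficients of $Q(V)$. All four
polynomials $Q$ have negative discriminant.
\end{proof}

\begin{lemma}\label{lem:alpha}
Let $1/4\le p\le5/18$, $\beta>0$ and $0\le V\le0.658-1.36\beta$. With $\Lambda$
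as in Lemma~\ref{lem:exchange},
\[
 \beta+r^2(1-\beta)-\frac{r\beta}{\Lambda}\le0.341 .
\]
\end{lemma}

\begin{proof}
Put $V_0=0.658-1.36\beta$ and note that $\beta<0.484$. The expression
$q+\theta=q+V/(V+q\beta)$ increases with $V$. It also increases with $q$,
because its derivative in $q$ is $1-\theta(1-\theta)/q>0$. Therefore
\[
 q+\theta\le0.75+\frac{V_0}{V_0+0.75\beta}.
\]

Next consider the term $(\beta/p-1-q)\theta^2$. If $\beta\le7/16$, it is
nonpositive. If $\beta>7/16$, then
\[
 \frac\beta p-1-q\le4\beta-\frac74=\frac4{1.36}(0.063-V_0)
 \qquad\text{and}\qquad\theta\le\frac{V_0}{0.315}.
\]
Since $(0.063-V_0)V_0^2\le\frac4{27}(0.063)^3$, the term is less than $0.002$.
In both cases
\[
 \frac\beta\Lambda\ge\frac{\beta(V_0+0.75\beta)}{1.752V_0+0.564\beta}
 \ge\psi:=\frac{\beta(0.658-0.61\beta)}{1.153-1.818\beta}.
\]

The function $\beta+r^2(1-\beta)-r\psi$ is convex in $r$, so it suffices to
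bound it at $r=1/3$ and $r=5/13$. These two bounds follow, respectively, from
\[
 \psi\ge2.667\beta-0.6896\qquad\text{and}\qquad\psi\ge2.216\beta-0.5019 .
\]
After multiplication by the positive denominator of $\psi$, the differences
between the two sides are at least
\[
 4.2386\beta^2-3.6708\beta+0.7951\qquad\text{and}\qquad
 3.4186\beta^2-2.8096\beta+0.5786 .
\]
Both polynomials have negative discriminant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} N. Alon, H. Huang and B. Sudakov, Nonnegative $k$-sums,
fractional covers, and probability of small deviations,
\emph{J. Combin. Theory Ser. B} 102 (2012), 784--796.

\bibitem{CSS} A. Chowdhury, G. Sarkis and S. Shahriari, The
Manickam--Mikl\'os--Singhi conjectures for sets and vector spaces,
\emph{J. Combin. Theory Ser. A} 128 (2014), 84--103.

\bibitem{Esseen} C.-G. Esseen, On the concentration function of a sum of
independent random variables, \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968),
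290--308.

\bibitem{FC} L. Fan and Y. Chen, A proof of the Manickam--Mikl\'os--Singhi
conjecture, arXiv:2611.41040.

\bibitem{Hajek} J. H\'ajek, Limiting distributions in simple random sampling
from a finite population, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960),
361--374.

\bibitem{HS} S. G. Hartke and D. Stolee, A branch-and-cut strategy for the
Manickam--Mikl\'os--Singhi conjecture, arXiv:1302.3636.

\bibitem{IKT} E. Iarovikova, A. Kupavskii and A. Tian, Proof of the MMS
conjecture, arXiv:2612.08455.

\bibitem{Ling} Z. Ling, On Samuels' conjecture, arXiv:2608.18392.

\bibitem{Lovasz} L. Lov\'asz, On the Shannon capacity of a graph,
\emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{MM} N. Manickam and D. Mikl\'os, On the number of non-negative partial
sums of a non-negative sum, \emph{Colloq. Math. Soc. J\'anos Bolyai} 52 (1988),
385--392.

\bibitem{MS} N. Manickam and N. M. Singhi, First distribution invariants and EKR
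theorems, \emph{J. Combin. Theory Ser. A} 48 (1988), 91--103.

\bibitem{MiloSud} A. Milojevi\'c and B. Sudakov, On the probability a weighted
Bernoulli sum exceeds its mean, arXiv:2606.30287.

\bibitem{Pok} A. Pokrovskiy, A linear bound on the Manickam--Mikl\'os--Singhi
conjecture, \emph{J. Combin. Theory Ser. A} 133 (2015), 280--306.

\bibitem{WL} J. Wen and B. Lv, Counting nonnegative $k$-sums: The
Manickam--Mikl\'os--Singhi conjecture and beyond, arXiv:2612.12625.

\end{thebibliography}

\end{document}
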